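\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\title{Superspecial Curves of Genus Four \\ are Dense in Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Qb{\overline{\mathbb{Q}}}
\def\A{\mathcal{A}}
\def\P{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We prove that the superspecial curves of genus $4$, taken over all
characteristics, are Zariski dense in the moduli scheme of curves of
genus $4$ over $\Z$. It follows that for infinitely many primes $p$
there is a superspecial curve of genus $4$ in characteristic $p$
which cannot be lifted to a curve with complex multiplication.
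\end{abstract}

\section{Introduction}

A curve in characteristic $p$ is called superspecial if its Jacobian
is geometrically isomorphic to a product of supersingular elliptic
curves. These are the curves which have a model over $\F_{p^2}$
attaining the upper or the lower Weil bound \cite{Ekedahl}. In genus
at most $3$ they exist for every $p \ge 5$ (\cite{IKO}, \cite{Oort91},
\cite{Ibukiyama}), and the proofs rest on the fact that an
indecomposable principally polarized abelian variety of dimension at
most $3$ is a Jacobian. In dimension $4$ the Jacobians form a
hypersurface in the moduli space, while the superspecial points in
each characteristic form a finite set, so a dimension count does not
force the two to meet. There is no superspecial curve of genus $4$
for $p=2,3$ \cite{Ekedahl} or for $p=7$ \cite{KH}. There is one for
every $p \equiv 5 \pmod 6$ \cite{KHH}, and, by computation, for every
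$p$ with $7<p<10^6$ (\cite{KHH}, \cite{Ohashi}).

The constructions known to us which work for infinitely many $p$ use
curves with extra automorphisms, or curves in special subvarieties of
the Torelli locus (cf. \cite{MO}). Each of them stays inside a proper
closed subset of the moduli scheme $M_4$ over $\Z$. This raises the
question of whether superspecial curves are forced to do so: is there
an algebraic condition, independent of $p$, which holds for all
superspecial curves of genus $g$ but not for the general curve?
Urbanik and Yang \cite{UY} have recently studied questions of this
type. They observe that superspecial abelian varieties are dense in
the Siegel moduli space over $\Z$, which answers the question for
$g \le 3$. In the other direction, they prove that the
positive-dimensional families of supersingular curves are not dense
in $M_g$ when $g \ge 16$. We answer the question for $g=4$, the first
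genus in which not every indecomposable principal polarization comes
from a curve: there is no such condition. We do not decide whether a
superspecial curve of genus $4$ exists for {\it every} $p>7$, and that
problem remains open.

The method is to glue four copies of one elliptic curve $E$ into a
principally polarized abelian variety, and to vary $E$ until the
result is a Jacobian. The curve so obtained has superspecial
reduction at almost every supersingular prime of $E$. Over $\C$, the
curves of genus $4$ whose Jacobian is isogenous to a fourth power are
already known to be dense (see \cite[\S 8.2]{Likely}). This is not
enough, because an elliptic curve over an arbitrary number field is
not known to have infinitely many supersingular primes. Elkies's
theorem \cite{Elkies89} provides them when the field has a real place.
Our contribution is to show that the glueing can be done with $j(E)$
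real, inside any given open set of curves.

The use of Elkies's theorem is familiar for individual curves with
large automorphism group, such as Bring's curve. Density theorems for
Hodge loci over $\R$ were obtained, for other purposes, by Benoist
\cite{Benoist} and de Gaay Fortman \cite{dGF}, under a transversality
hypothesis. Our argument is of the same kind, but in codimension one
a Fourier expansion removes the need for that hypothesis.

Section 2 states the results. Section 3 recalls what we need about
real abelian varieties and supersingular primes, and Section 4 gives
the proofs.

\section{Statement of Results}

A {\it curve} is smooth, projective and geometrically irreducible.
We write $\Qb$ for the algebraic closure of $\Q$ in $\C$. Let $M_g$ and
$A_g$ be the coarse moduli schemes over $\Z$ of curves of genus $g$ and
of principally polarized abelian varieties of dimension $g$. The
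scheme $M_g$ is irreducible, so each of its non-empty open subsets
meets the fiber over $\Q$.

\vspace{10pt}
\noindent
{\bf Definition } An abelian variety of dimension $g$ over $\Qb$ or $\C$
is a {\it real power} if it is isogenous to $E^g$, where $E$ is an
elliptic curve with $j(E) \in \R$.

\vspace{10pt}
The first theorem applies to any real family of codimension at most one.

\begin{thm} \label{general}
Let $T$ be a smooth, geometrically irreducible variety over $\Q$ with
$T(\R) \ne \emptyset$. Let $\A_1,\dots,\A_r$ be principally polarized
abelian schemes over $T$, of relative dimensions $g_1,\dots,g_r$, and
let $\A$ be their product. Put
$$N=\sum_{i=1}^r \frac{g_i(g_i+1)}{2},$$
and suppose that the image of the classifying map
$\mu: T \rightarrow (A_{g_1} \times \dots \times A_{g_r})_{\Q}$ has
dimension at least $N-1$. Then the points $t \in T(\Qb)$ for which
$\A_t$ is a real power are Zariski dense in $T_{\Qb}$.
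\end{thm}

\begin{thm} \label{char0}
Every non-empty open subset of $M_{4,\Q}$ contains the moduli point of
a curve over a number field which has good, superspecial reduction at
infinitely many primes.
\end{thm}

Theorem \ref{char0} leads to the main result.

\begin{thm} \label{dense}
Let $U$ be a non-empty open subset of $M_4$. For infinitely many
primes $p$, there exists a superspecial curve of genus $4$ over
$\overline{\F}_p$ whose moduli point lies in $U$. In particular, the
superspecial curves are Zariski dense in $M_4$.
\end{thm}

\noindent {\bf Note 2.1}
The characteristic has to vary in Theorem \ref{dense}, since there are
only finitely many superspecial curves of genus $4$ for each $p$. The
proof gives no control over which primes occur.

\vspace{10pt}
A curve in characteristic $p$ {\it has a CM lifting} if it is
geometrically isomorphic to a fiber of a curve over an integral domain
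of characteristic $0$ whose geometric generic fiber has a Jacobian of
CM type. By Deuring's lifting theorem, a product of supersingular
elliptic curves lifts to an abelian variety of CM type. For
superspecial curves the corresponding statement fails.

\begin{cor} \label{nolift}
For infinitely many primes $p$, there exists a superspecial curve of
genus $4$ over $\overline{\F}_p$ which has trivial automorphism group
and has no CM lifting.
\end{cor}

\section{Background}

\subsection{Real abelian varieties}

We use the classical normal form for the periods of a real abelian
variety (cf. \cite[\S 9]{GH}). We recall the proof, because we need it
in a family.

\vspace{10pt}
\noindent {\bf Fact 3.1}
Let $T$ be a smooth variety over $\R$, let $\A$ be a principally
polarized abelian scheme of relative dimension $g$ over $T$, and let
$t_0 \in T(\R)$. One can choose a holomorphic period matrix $\Omega(t)$
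for $t$ near $t_0$ in $T(\C)$, and a symmetric integer matrix $H$, so that
$$\Omega(t)=\tfrac12 H+iY(t), \qquad Y(t) \text{ real and positive definite},$$
for all $t \in T(\R)$ near $t_0$.

\vspace{5pt}
\noindent {\bf Proof:}
For real $t$, complex conjugation $c$ acts on $H_1(\A_t(\C),\Z)$. This
action is locally constant on $T(\R)$, and it changes the sign of the
Riemann form. So the sublattice fixed by $c$ is isotropic. It is also
primitive, and it has rank $g$ because $c$ is antilinear on the Lie
algebra. Extend a basis $a_1,\dots,a_g$ of it to a symplectic basis
$a_1,\dots,a_g,b_1,\dots,b_g$. Since $b_l+cb_l$ is fixed by $c$, we have
$b_l+cb_l=\sum_k H_{kl}a_k$ with $H_{kl} \in \Z$.

Let $\omega_k$ be the holomorphic $1$-form with
$\int_{a_l}\omega_k=\delta_{kl}$. The form $\overline{c^*\omega_k}$ is
holomorphic and has the same $a$-periods, so it equals $\omega_k$.
Thus $\Omega_{kl}=\int_{b_l}\omega_k$ satisfies
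$$\Omega_{kl}+\overline{\Omega_{kl}}=\int_{b_l+cb_l}\omega_k=H_{kl}. \quad \square$$

\subsection{Modular forms}

Fix $g_1,\dots,g_r$ and put $g=g_1+\dots+g_r$. From now on, symmetric
$g \times g$ matrices are understood to be block diagonal, with blocks
of sizes $g_1,\dots,g_r$. The real ones form a vector space of
dimension $N$. Let $\P$ be the open cone of positive definite matrices
in this space.

\vspace{10pt}
\noindent {\bf Fact 3.2}
Every proper Zariski closed subset of
$(A_{g_1} \times \dots \times A_{g_r})_{\C}$ lies in the zero set of a
non-zero modular form
$$F(\Omega)=\sum_{Q} a(Q)\,e^{2\pi i \tr(Q\Omega)}.$$
Here $Q$ runs over the positive semi-definite half-integral symmetric
matrices, and the series converges absolutely. Indeed, modular forms
of a suitable weight embed this variety in projective space
\cite{BB}, and we may take for $F$ a homogeneous polynomial in them.

\subsection{Supersingular primes}

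\noindent {\bf Fact 3.3} (Elkies \cite{Elkies89})
An elliptic curve over a number field with at least one real embedding
has supersingular reduction at infinitely many primes. For curves with
complex multiplication this goes back to Deuring.

\vspace{10pt}
\noindent {\bf Fact 3.4} (Oort \cite{Oort75})
An abelian variety $A$ of dimension $g$ over $\overline{\F}_p$ is
superspecial, that is, isomorphic to a product of supersingular
elliptic curves, if and only if $\dim {\rm Hom}(\alpha_p,A)=g$. This
condition depends only on $A[p]$, so it is preserved by isogenies of
degree prime to $p$.

\section{Proofs of Theorems}

For Theorem \ref{general} we first find a real power above a point of
$T(\R)$, and then specialize it to $\Qb$. The other results follow by
reduction modulo primes.

\subsection{Proof of Theorem \ref{general}}

\subsubsection{Glueing copies of a real elliptic curve}

\begin{prop} \label{glue}
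Let $H$ be a symmetric integer matrix, let $S \in \P$ have rational
entries, and let $y>0$ be real. Then the abelian variety with period
matrix $\Omega=\frac12H+iyS$ is a real power.
\end{prop}
{\bf Proof:} The matrices $H$, $S$ and $S^{-1}$ are rational, so the
lattices $\Z^g+\Omega\Z^g$ and $\Z^g+iy\Z^g$ span the same $\Q$-subspace
of $\C^g$. The variety is therefore the quotient of $E^g$ by a finite
subgroup, where $E=\C/(\Z+iy\Z)$. The number $j(E)=j(iy)$ is real.
$\square$

\vspace{10pt}
The pair $(H,S)$ prescribes how the copies of $E$ are glued, and $y$ is
free. The next proposition shows that this one real parameter is
enough to solve one modular equation.

\begin{prop} \label{ray}
Let $\Sigma$ be a non-empty smooth submanifold of $\P$ of codimension
one. Suppose that $F(\frac12H+iY)=0$ for all $Y \in \Sigma$, where $H$
is a symmetric integer matrix and $F$ is a non-zero modular form as in
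Fact 3.2. Then $\Sigma$ contains a matrix $yS$ with $y>0$ real and $S$
rational.
\end{prop}
{\bf Proof:} There are two cases.

{\bf Some ray is transverse to $\Sigma$.} Suppose that there is a
$Y_0 \in \Sigma$ which does not belong to the tangent space of $\Sigma$
at $Y_0$. Then the map
$$\R_{>0} \times \Sigma \rightarrow \P, \qquad (y,Y) \mapsto y^{-1}Y,$$
is a local diffeomorphism at $(1,Y_0)$. Its image contains a non-empty
open set, and hence a rational matrix $S$, as required.

{\bf No ray is transverse to $\Sigma$.} Now the radial vector field is
tangent to $\Sigma$ everywhere. So for $Y \in \Sigma$ we have
$yY \in \Sigma$ for all $y$ close to $1$. The function
$$y \mapsto F(\tfrac12H+iyY)=\sum_Q a(Q)\,e^{\pi i \tr(QH)}\,e^{-2\pi y\tr(QY)}$$
is real analytic on $\R_{>0}$ and vanishes near $1$, so it vanishes
identically. Since $Y$ is positive definite, only finitely many $Q$
have $\tr(QY)$ below any given bound. By the uniqueness of the
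coefficients of a Dirichlet series,
$$\sum_{\tr(QY)=\lambda} a(Q)\,e^{\pi i \tr(QH)}=0
\qquad \text{for every } \lambda \in \R.$$
Fix $Q_0$ with $a(Q_0) \ne 0$, and take $\lambda=\tr(Q_0Y)$. The sum must
then have a second term. Thus each $Y \in \Sigma$ lies on one of the
countably many hyperplanes
$$\Pi_Q: \ \tr((Q-Q_0)Y)=0, \qquad Q \ne Q_0.$$
By Baire's theorem, some $\Pi_Q$ contains a non-empty open subset of
$\Sigma$. As $\Sigma$ and $\Pi_Q$ have the same dimension, this subset
is also open in $\Pi_Q$. But $\Pi_Q$ is defined over $\Q$, so its
rational points are dense in it. Hence $\Sigma$ contains a rational
matrix. $\square$

\subsubsection{A real power over $\C$}

Let $V$ be a non-empty Zariski open subset of $T_{\Qb}$. We have to find
a point of $V(\Qb)$ above which $\A$ is a real power.

Since $T$ is smooth, near each real point the inclusion
$T(\R) \subset T(\C)$ is isomorphic to that of $\R^d$ in $\C^d$, where
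$d=\dim T$. So a holomorphic function which vanishes on $T(\R)$ near
such a point vanishes near it on $T(\C)$. In particular $T(\R)$ is
Zariski dense, and we can choose $t_0 \in T(\R) \cap V(\C)$.

Apply Fact 3.1 to each $\A_i$. We obtain a connected open neighborhood
$B \subset V(\C)$ of $t_0$, and a holomorphic period matrix $\Omega$ for
$\A$ on $B$, such that
$$\Omega(t)=\tfrac12H+iY(t), \qquad Y(t) \in \P, \qquad t \in B \cap T(\R).$$
Let $\rho$ be the maximal rank of $d\Omega$ on $B$. The map from period
matrices to moduli has discrete fibers, so $\rho$ is the dimension of
the image of $\mu$. Thus $\rho=N$ or $\rho=N-1$. The set where
$d\Omega$ has smaller rank is a proper analytic subset of $B$, so it
does not contain $B \cap T(\R)$. After moving $t_0$ and shrinking $B$,
we may assume that $d\Omega$ has rank $\rho$ throughout $B$.

At a real point, the tangent space of $T(\C)$ is the complexification
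of the tangent space of $T(\R)$, and $d\Omega=i\,dY$ on the latter.
Therefore the map $Y: B \cap T(\R) \rightarrow \P$ also has constant
rank $\rho$.

If $\rho=N$, then $Y$ is an open map, and it takes a rational value.
If $\rho=N-1$, then by the constant rank theorem the image of $Y$
contains a submanifold $\Sigma$ of codimension one. In this case Fact
3.2 gives a non-zero modular form vanishing on the image of $\mu$, so
Proposition \ref{ray} applies to $\Sigma$. In both cases we find
$t \in V(\C)$ with $\Omega(t)=\frac12H+iyS$, where $y>0$ and $S$ is
rational. By Proposition \ref{glue}, there is an isogeny
$$\varphi: E^g \rightarrow \A_t, \qquad j(E) \in \R.$$

\subsubsection{Specialization}

Choose a finitely generated $\Qb$-subalgebra $R$ of $\C$ such that $t$
comes from a point of $V(R)$, the curve $E$ comes from an elliptic
curve over $R$, and $\varphi$ comes from an isogeny over $R$. Each
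$\Qb$-point $s$ of $\Spec R$ then gives a point $t_s \in V(\Qb)$ and an
isogeny $E_s^g \rightarrow \A_{t_s}$.

If $j(E)$ is algebraic, then $j(E_s)=j(E)$ is real for every $s$. If
$j(E)$ is transcendental, then the map from $\Spec R$ to the affine line
defined by $j(E)$ is dominant. By Chevalley's theorem it omits only
finitely many $\Qb$-points, so we can choose $s$ with $j(E_s) \in \Q$.
In either case $\A_{t_s}$ is a real power. $\square$

\subsection{Proof of Theorem \ref{char0}}

\begin{prop} \label{reduce}
Let $A$ be an abelian variety over a number field $K \subset \Qb$ which
is a real power over $\Qb$. Then $A$ has good, superspecial reduction at
infinitely many primes of $K$.
\end{prop}
{\bf Proof:} Let $\varphi: E^g \rightarrow A$ be an isogeny over $\Qb$,
with $j(E)$ real. Take a model of $E$ over the real number field
$k=\Q(j(E))$, and a number field $K'$ which contains $k$ and $K$ and over
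which $\varphi$ is defined. By Fact 3.3, $E$ is supersingular at
infinitely many primes of $k$, and so at infinitely many primes of
$K'$. Discard those at which $A$ has bad reduction and those which
divide the degree of $\varphi$, together with those ramified over $K$.
At each remaining prime, $\varphi$ reduces to an isogeny of degree prime
to the characteristic. By Fact 3.4, the reduction of $A$ is
superspecial there, and hence also at the prime of $K$ below it.
$\square$

\vspace{10pt}
Now let $T$ be the open subset of affine $16$-space over $\Q$ consisting
of the forms of bidegree $(3,3)$ which define smooth curves on
$\mathbb{P}^1 \times \mathbb{P}^1$. It is smooth and geometrically
irreducible, and it has real points. These curves have genus $4$. The
canonical model of a general curve of genus $4$ is such a curve on a
smooth quadric, so $T \rightarrow M_{4,\Q}$ is dominant.

Let $\A$ be the relative Jacobian. By Torelli's theorem, the image of
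$T$ in $A_{4,\Q}$ has dimension $9$, and here $N=10$. So Theorem
\ref{general} applies with $r=1$. The inverse image in $T$ of a
non-empty open subset of $M_{4,\Q}$ is non-empty and open. It therefore
contains a curve $C$, defined over a number field, whose Jacobian is a
real power. The curve $C$ has good reduction at all but finitely many
primes, and Proposition \ref{reduce} shows that infinitely many of
these reductions are superspecial. $\square$

\subsection{Proof of Theorem \ref{dense}}

The open set $U \cap M_{4,\Q}$ is not empty. Let $C$ be a curve over a
number field $K$ given by Theorem \ref{char0} for this set. For some
$n \ge 1$, it extends to a curve over $\mathcal{O}_K[1/n]$, which defines
a morphism $\Spec \mathcal{O}_K[1/n] \rightarrow M_4$. The inverse image
of $U$ is open and contains the generic point, so it contains all but
finitely many primes. Thus infinitely many primes of $K$ give a
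superspecial curve with moduli point in $U$. They lie above infinitely
many primes $p$. $\square$

\subsubsection{Proof of Corollary \ref{nolift}}

The closure of the Torelli locus in $A_{4,\C}$ is not a special
subvariety. Indeed, the monodromy group of curves of genus $4$ is
$\Sp_8(\Z)$, so the only special subvariety containing this locus is
$A_{4,\C}$ itself (cf. \cite{MO}). The Andr\'e--Oort conjecture for
$A_g$, proved by Tsimerman \cite{Tsimerman}, states that an irreducible
closed subvariety with a Zariski dense set of CM points is special.
Hence the curves with CM Jacobian are not Zariski dense in $M_{4,\C}$.
They form a set which is stable under ${\rm Aut}(\C)$, so they lie in a
proper closed subset of $M_{4,\Q}$.

Let $Z_1$ be the closure of that subset in $M_4$. The moduli point of a
curve with a CM lifting is a specialization of a CM point of
$M_{4,\Q}$, so it lies in $Z_1$. Let $Z_2 \subset M_4$ be the closed set
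of curves with a non-trivial automorphism. Neither $Z_1$ nor $Z_2$
contains the generic point of $M_4$. Apply Theorem \ref{dense} to the
complement of $Z_1 \cup Z_2$. $\square$

\subsubsection{Other families}

The same argument applies to the families in which superspecial curves
have been sought by computer. A {\it Howe curve} is the normalization
of the fiber product over $\mathbb{P}^1$ of $y^2=f_1(x)$ and
$z^2=f_2(x)$, where $f_1$ and $f_2$ are coprime separable monic cubics.
It has genus $4$ \cite{KHH}. Ohashi's curve $Y_{s,t}$, of genus $5$, is
obtained in the same way from
$$y^2=x(x^2-1)(x^2-s^2) \quad \text{and} \quad z^2=x(x^2-1)(x^2-t^2).$$

\begin{cor}
In each of the following families, the superspecial members are
Zariski dense in the parameter space over $\Z[1/30]$:
\begin{enumerate}
\item the Howe curves, with parameters the coefficients of $f_1$ and $f_2$;
\item the curves $Y_{s,t}$, with parameters $s$ and $t$.
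\end{enumerate}
\end{cor}
{\bf Proof:} A Howe curve is superspecial if and only if the product of
the Jacobians of $y^2=f_1$, $y^2=f_2$ and $y^2=f_1f_2$ is superspecial
\cite[\S 2]{KHH}. So we take $(g_1,g_2,g_3)=(1,1,2)$, and $N=5$. The map
to $A_2$ is dominant. On its general fiber, the six roots of $f_1f_2$
can be kept fixed on $\mathbb{P}^1$ while the point at infinity moves,
and then the $j$-invariant of $y^2=f_1$ varies. So the image of $\mu$
has dimension at least $4$.

The curve $Y_{s,t}$ is superspecial if and only if three elliptic
curves $E_1,E_2,E_3$, given by equations over $\Q(s,t)$, are
supersingular \cite[\S 4]{Ohashi}. The invariant $j(E_1)$ is a
non-constant function of $s$, and $j(E_2)$ is a non-constant function of
$t$. So $N=3$, and the image of $\mu$ has dimension $2$.

In both cases the parameter space over $\Q$ is open in an affine space,
and Theorem \ref{general} applies. We conclude by Proposition
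\ref{reduce}, as in the proof of Theorem \ref{dense}. $\square$

\vspace{10pt}
\noindent {\bf Note 4.1}
The method does not extend to all of $M_g$ for $g \ge 5$. The Torelli
locus then has codimension at least $3$, and the glueing in Proposition
\ref{glue} has only one continuous parameter.

\begin{thebibliography}{99}

\bibitem{BB} W. L. Baily and A. Borel, Compactification of arithmetic
quotients of bounded symmetric domains, Ann. of Math. 84 (1966), 442--528.

\bibitem{Benoist} O. Benoist, Sums of three squares and
Noether--Lefschetz loci, Compositio Math. 154 (2018), 1048--1065.

\bibitem{Ekedahl} T. Ekedahl, On supersingular curves and abelian
varieties, Math. Scand. 60 (1987), 151--178.

\bibitem{Elkies89} N. D. Elkies, Supersingular primes for elliptic curves
over real number fields, Compositio Math. 72 (1989), 165--172.

\bibitem{dGF} O. de Gaay Fortman, Real moduli spaces and density of
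non-simple real abelian varieties, Quart. J. Math. 73 (2022).

\bibitem{GH} B. H. Gross and J. Harris, Real algebraic curves,
Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 157--182.

\bibitem{Ibukiyama} T. Ibukiyama, On rational points of curves of genus 3
over finite fields, T\^ohoku Math. J. 45 (1993), 311--329.

\bibitem{IKO} T. Ibukiyama, T. Katsura and F. Oort, Supersingular curves
of genus two and class numbers, Compositio Math. 57 (1986), 127--152.

\bibitem{KH} M. Kudo and S. Harashita, Superspecial curves of genus 4 in
small characteristic, Finite Fields Appl. 45 (2017), 131--169.

\bibitem{KHH} M. Kudo, S. Harashita and E. W. Howe, Algorithms to
enumerate superspecial Howe curves of genus 4, arXiv:2006.11499.

\bibitem{MO} B. Moonen and F. Oort, The Torelli locus and special
subvarieties, in Handbook of Moduli, Vol. II, International Press, 2013,
549--594.

\bibitem{Ohashi} R. Ohashi, Generalized Howe curves of genus 4, 5, and 6
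with completely decomposable Jacobians, arXiv:2604.18074.

\bibitem{Oort75} F. Oort, Which abelian surfaces are products of elliptic
curves?, Math. Ann. 214 (1975), 35--47.

\bibitem{Oort91} F. Oort, Hyperelliptic supersingular curves, in
Arithmetic Algebraic Geometry (Texel, 1989), Progr. Math. 89,
Birkh\"auser, 1991, 247--284.

\bibitem{Tsimerman} J. Tsimerman, The Andr\'e--Oort conjecture for
$\mathcal{A}_g$, Ann. of Math. 187 (2018), 379--390.

\bibitem{UY} D. Urbanik and Z. Yang, Special loci in the moduli of curves,
arXiv:2610.08382.

\bibitem{Likely} On the likelihood of likely intersections, preprint,
arXiv:2612.07478.

\end{thebibliography}

\end{document}
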